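# Phrase Automata and the Limits of Operator Precedence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Floyd's operator precedence languages have been the largest known class of deterministic context-free languages with the closure properties of regular languages. We determine the largest possible one. We introduce phrase automata, whose stack is driven by a finite partial multiplication table. A language belongs to a family of deterministic context-free languages closed under Boolean operations, concatenation, quotients and duplication of letters if and only if a phrase automaton accepts it. The resulting class strictly contains the Floyd languages, also when closure under reversal is required. We deduce that these closure properties alone force a common syntactic structure and decidable model checking and, together with reversal, recognition by local reductions in any order.

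**Keywords:** Operator precedence languages, Deterministic context-free languages, Closure properties, Pushdown automata.

## 1 Introduction

Much of the usefulness of regular languages comes from their closure properties, and deterministic context-free languages (DCFLs) lose most of them. The traditional remedy is to fix the syntactic structure of words in advance and to compare only languages that respect it. Visibly pushdown languages (VPLs) fix it by a partition of the alphabet [1]. Floyd's operator precedence languages (FLs) fix it by a matrix of relations between letters [11]. They strictly include the VPLs and have the same closure properties [9].

Lonati, Mandrioli and Pradella [16] introduced the automata for FLs. They gave three reasons for studying the class: it extends the scope of model checking, it is the largest known class of DCFLs closed under all traditional operations, and it need not be parsed from left to right. A logical characterization [15] and parallel parsers [2] followed.

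The second reason leaves a question open: how far can one go? FLs are still described as the largest known such class in [12]. As reported there, the two main attempts to enlarge it, locally chain-parsable languages [8] and higher-order operator precedence languages of a fixed order [10], lose closure under concatenation. Synchronized and height-deterministic automata [5,17] yield many Boolean algebras of DCFLs, and a sufficient condition for closure under concatenation and star is known for them [6]. All these results derive closure from a given structure. We know of no converse, and hence of no limit on what further constructions might achieve.

In this paper we prove the converse. We replace the precedence matrix by a finite partial multiplication table, subject to one decidable axiom: every suffix of a word that reduces to a single symbol also does. The automata driven by such a table are called *phrase automata*. Our results are the following.

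- Any finitely many languages from a family of DCFLs closed under Boolean operations, concatenation, quotients and duplication of letters are accepted by phrase automata over **one** table (Theorem 2).
- The languages over one table are deterministic and effectively closed under these operations, star and renaming (Theorem 3). Thus phrase languages are the largest class with these properties. The class strictly contains the FLs.
- Each table has a monadic second-order (MSO) characterization, and tables classify the families that are also closed under renaming (Theorems 4 and 5).
- If reversal also preserves determinism, the largest class consists of the phrase languages whose reversal is a phrase language. Each of them is recognized by local reductions performed in any order (Theorems 6 and 7).

So the first and third reasons given in [16] are consequences of closure.

Several tools are borrowed. Determinization follows [16], and precedence between nonterminal symbols goes back to [21]. Eliminating linear dependencies between continuations comes from the equivalence proofs for deterministic pushdown automata [19,13]. Replacing a context by a short equivalent one comes from regularity tests [20]. Grammars whose nonterminals are built from quotients of their language are studied in [14].

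Section 2 fixes the notation and Section 3 introduces phrase automata. Section 4 proves the characterization, Section 5 adds reversal, and Section 6 lists open questions. One lemma is proved in the Appendix.

## 2 Preliminaries

*Gap* $i$ of a word $w$ follows its $i$-th letter, and gap $0$ precedes the first letter. The factor between gaps $i$ and $j$ is $w(i,j]$. The left quotient is $L_1^{-1}L_2=\{z\mid xz\in L_2\text{ for some }x\in L_1\}$, and $L_2L_1^{-1}$ is defined symmetrically. Reversal is denoted by $L^R$.

A *family* over $\Sigma$ consists of languages over the alphabets $\Sigma\times\Lambda$, where $\Lambda$ ranges over finite nonempty sets of *colours*. With one colour we get $\Sigma$ itself. A map between sets of colours induces a letter-to-letter morphism, called a *renaming*.

**Definition 1.** A family is *closed* if it contains the regular languages and is closed under Boolean operations, concatenation, left and right quotients by its own members, and inverse renamings. It is *fully closed* if it is also closed under Kleene star and renamings. It is *deterministic* if all its members are DCFLs.

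Inverse renaming is duplication of letters: it adds copies that behave like the originals. The VPLs over a fixed partition form a deterministic fully closed family [1,18]. For two colours we write $\hat\Sigma=\Sigma\cup\Sigma'$, call the letters of $\Sigma'$ *marked*, and let $h$ erase the marks.

We use deterministic pushdown automata (DPDAs) in the standard normal form. They read every input to the end, never empty the stack, and their $\varepsilon$-moves only pop. The configuration *reached* by a word is the one obtained after all $\varepsilon$-moves, and its control state decides acceptance. Its *mode* is the pair formed by the state and the top symbol.

We also use a presentation of DPDAs by terms. A *first-order grammar* has finitely many ranked nonterminals, some of them accepting. Write $A(\xi)$ for $A(\xi_1,\dots,\xi_k)$, where the $\xi_j$ are variables and $k$ is the arity of $A$. For each $A$ and each letter $a$, the grammar specifies a finite term $A(\xi)\cdot a$ over these variables, called a right-hand side. We put
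$$A(T_1,\dots,T_k)\cdot a=(A(\xi)\cdot a)[T_1,\dots,T_k],$$
where brackets denote substitution. We leave $\xi_j\cdot a$ undefined and extend the action to words. A term $T$ without variables defines the language $[\![T]\!]$ of the words $w$ such that $T\cdot w$ has an accepting root.

Every DCFL has this form [13]. One takes a nonterminal for each mode, with one argument for each state in which the top symbol can be popped.

The *return languages* of $A$ are
$$C_{A,j}=\{w\mid A(\xi)\cdot w=\xi_j\},\qquad C_A=\textstyle\bigcup_j C_{A,j}.$$
The set $C_A$ is prefix-free and does not contain $\varepsilon$. The grammar is *trim* if no $C_{A,j}$ is empty.

Suppose the path from the root of $T$ to a node $\nu$ leaves nodes labelled $B_1,\dots,B_d$ through their children $j_1,\dots,j_d$. We say that $y$ *leads to* $\nu$ if $y\in C_{B_1,j_1}\cdots C_{B_d,j_d}$. In that case $T\cdot y$ is the subterm at $\nu$. The term $T\cdot y$ is a variable iff $y$ leads to a variable, and it is undefined iff a proper prefix of $y$ does.

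## 3 Phrase automata

**Definition 2.** A *table* $\mathcal T=(D,\iota,\circ)$ consists of a finite set $D$ of *categories*, a map $\iota:\Sigma\to D$, and a partial binary operation $\circ$ on $D$.

Its *parser* keeps a stack of *cells*, each a factor of the input with a category. In one *step* it pushes the next letter $a$ as a cell of category $\iota(a)$. Then, as long as the top cell has category $Y$, the cell below has category $X$, and $X\circ Y$ is defined, it merges them into a cell of category $X\circ Y$.

A *phrase* is a word after which the stack has exactly one cell. The table is a *precedence table* if every nonempty suffix of a phrase is a phrase.

The parser ignores colours. Its *boundaries* are the gap where it started and the right ends of its current cells.

**Lemma 1.** *Every cell is a phrase. After each step, the stack is the factorization of the input read so far obtained by repeatedly cutting off the longest prefix that is a phrase. For a precedence table, if $w(i,j]$ is a phrase and $j\le t$, then after step $t$ at most one boundary lies strictly between $i$ and $j$, wherever the parser was started.*

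*Proof.* While $c$ is a boundary, the cells above $c$ evolve like the stack of the parser started at $c$. The bottom cell of that parser is the longest phrase it has read. This gives the first two claims. If $c$ is a boundary with $i<c<j$, then $w(c,j]$ is a phrase, so the next boundary is at least $j$. ∎

**Definition 3.** A *phrase automaton* over a precedence table $\mathcal T$ has a finite set $Q$ of states, sets $I,F\subseteq Q$ of initial and final states, and functions
$$\delta_{\rm push}:Q\times(\Sigma\times\Lambda)\to2^Q,\qquad \delta_{\rm flush}:Q\times Q\to2^Q .$$
It runs the parser and stores a state in every cell. An initial state is stored in a bottom marker.

- When $a$ is pushed above state $q$, the new cell receives a state in $\delta_{\rm push}(q,a)$.
- When a cell with state $q$ is merged with the cell below it, with state $p$, the result receives a state in $\delta_{\rm flush}(q,p)$.

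A run accepts if the top state after the last step is final. The accepted languages form the family $\mathcal L(\mathcal T)$. A *phrase language* is a member of some $\mathcal L(\mathcal T)$.

States can record categories. We will use two further programming devices.

(a) An automaton can test any regular property of its stack. Each cell stores the state that a finite automaton reaches on the part of the stack below it.

(b) An automaton can read and modify the two topmost cells at each move. Each cell carries a copy of the content of the cell below, and the copy is taken as the valid version.

**Theorem 1.** *A phrase automaton with $s$ states is equivalent to a complete deterministic one with $2^{s^2}$ states over the same table.*

*Proof.* As in [16], states are sets of pairs. Start with $\{(q,q)\mid q\in I\}$ and put
$$\tilde\delta_{\rm push}(V,a)=\{(q,q')\mid (p,q)\in V,\ q'\in\delta_{\rm push}(q,a)\},$$
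$$\tilde\delta_{\rm flush}(V_2,V_1)=\{(o,q')\mid (o,p)\in V_1,\ (p,q)\in V_2,\ q'\in\delta_{\rm flush}(q,p)\}.$$
The part of a run that builds a cell depends only on the state beneath that cell, and does not change it. By induction, each cell holds exactly the pairs (state beneath, own state) that occur in runs up to its creation. A set is final if it contains a pair whose second component is in $F$. ∎

A deterministic phrase automaton is simulated by a DPDA that performs the merges as $\varepsilon$-moves.

**Example 1 (Floyd languages).** Take a precedence matrix and fill its empty entries with $\lessdot$. Use categories $a$ and $\bar a$ for each letter $a$, with $\iota(a)=a$. For $X\in\{a,\bar a\}$ put $X\circ b=b$ if $a\gtrdot b$, and $X\circ b=\bar b$ if $a\doteq b$. No other product is defined.

Whether an interior gap remains a boundary depends only on the letter before it and the text after it. Hence suffixes of phrases are phrases.

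The cells correspond to the blocks on the stack of a Floyd automaton [16], a block being a marked stack symbol with the unmarked ones above it. To simulate a complete deterministic Floyd automaton, let a cell store the state beneath its block and the state on top of it.

- Pushing $b$ on $(p,q)$ gives $(q,\delta_{\rm push}(q,b))$.
- Merging $(p,q)$, ending in $a$, with $(q',q'')$, ending in $b$, gives $(p,q'')$ if $a\doteq b$.
- If $a\gtrdot b$, the merge gives $(o,\delta_{\rm push}(o,b))$, where $o=\delta_{\rm flush}(q',p)$.

The use of an empty matrix entry is recorded in the state, and the final flushes are evaluated by (a). Thus every FL is a phrase language.

**Example 2 (weighted brackets).** Give each letter an integer weight in $[-W,W]$, in the spirit of [5]. Use categories $O_1,\dots,O_W$ and $R_0,\dots,R_{2W}$. A letter of weight $p>0$ has category $O_p$, and one of weight $-j\le0$ has category $R_j$. The products are
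$$R_i\circ R_j=R_{\min(i+j,\,2W)},\qquad O_p\circ R_j=R_{j-p}\quad(j\ge p).$$
Between steps, a cell $R_j$ that is not at the bottom lies on some $O_p$ with $j<p$. So truncation at $2W$ happens only in the bottom cell. It follows that the phrases are the letters and the nonempty words all of whose suffixes have weight at most $0$. This is a precedence table.

Weights $2,-1$ for $a,b$ show that $\{a^nb^{2n}\mid n\geq 1\}$ is a phrase language. Weights $-2,1$ do the same for its reversal. This language is not an FL. Whatever its matrix, a Floyd automaton flushes no $a$ while reading the last $n-1$ letters of $a^nb^{2n}$, so for large $n$ these letters can be pumped alone.

## 4 Phrase automata vs closed families

Our main theorem assumes nothing about how the languages of a family are presented.

**Theorem 2.** *Let $\mathcal F$ be a deterministic closed family and let $L_1,\dots,L_k\subseteq\Sigma^*$ belong to $\mathcal F$. There is a precedence table $\mathcal T$ with $L_1,\dots,L_k\in\mathcal L(\mathcal T)$.*

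We first prove the converse direction.

### 4.1 From phrase automata to closed families

**Theorem 3.** *For every precedence table $\mathcal T$, the family $\mathcal L(\mathcal T)$ is deterministic and effectively fully closed. Inclusion between its automata is decidable in exponential time.*

*Proof.* Regular languages are obtained with $\delta_{\rm flush}(q,p)=\{q\}$. Renamings and inverse renamings only affect $\delta_{\rm push}$. Products and Theorem 1 give determinism and Boolean closure, and reduce inclusion to emptiness of an exponentially large pushdown automaton.

For the other operations we show that one automaton, the *host*, can simulate another, the *guest*, whose parser started at a different gap.

Each host cell $w(i,j]$ stores the list of guest cells whose right end lies in $(i,j]$, with their categories and states. The guest's bottom marker counts as a cell ending where the guest started. Guest cells ending at or before the host's start are stored in the host's bottom marker, which also counts as a cell.

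When the host pushes a letter, so does the guest. When the host merges two cells, it concatenates their lists. After each host move, the guest performs those of its pending merges that involve only entries of the two topmost host cells. This is possible by (b).

*The guest is up to date at the end of every step $t$.* The top cell $w(i,t]$ that it must build is a phrase. By Lemma 1, at most one host boundary lies strictly between $i$ and $t$. So all entries to be merged lie in the two topmost host cells.

*The lists above the bottom marker are bounded.* After the guest has performed its available merges, either the top host cell has one entry, or the guest has finished its step. In the second case we apply Lemma 1 to the guest. The host cell is a phrase, so it holds at most two entries. Lists below the top can only shrink.

We now obtain the remaining operations.

*Concatenation $L_1L_2$.* The host runs an automaton for $L_1$. At a gap where it accepts, it may start a guest for $L_2$.

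*Left quotient $L_1^{-1}L_2$.* The guest is an automaton for $L_2$ that has already read a word of $L_1$. Its possible stacks form a regular set, because the reachable configurations of a pushdown automaton do [4]; apply this to the product automaton. The host's bottom marker holds the topmost of these old entries and a state of a trim finite automaton that generates the others on demand. Any sequence of guest merges during one host move has finitely many possible outcomes.

*Right quotient $L_2L_1^{-1}$.* Add a mark to the colours. The operations above give a deterministic automaton for the words $xz$ with $x$ unmarked, $z$ entirely marked, and, after erasing marks, $z\in L_1$ and $xz\in L_2$. The stacks from which it accepts some entirely marked word form a regular set [3]. Apply (a).

*Star.* Mark the first letter of every factor. That no factor lies outside $L_1$ is expressed by complement and concatenation. Then erase the marks. ∎

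*Remark.* It is decidable whether a table is a precedence table. Run the simulation with the host started at gap $0$ and the guest at gap $1$. Report failure if a list has more than two entries after the guest's merges, or if a step ends with one host cell and at least two guest cells above the bottom markers.

A precedence table never fails. For any other table, take a shortest phrase $ax$ with $x$ nonempty and not a phrase. The simulation is exact before the last step, and that step brings all entries into one host cell, so it fails. The question thus reduces to pushdown emptiness.

### 4.2 From closed families to phrase automata

We now prove Theorem 2. First we find a grammar whose stack activity is described by languages of $\mathcal F$. Then we use the determinism of one more language of $\mathcal F$ to show that the computations started at different positions fit on one stack. Finally we extract the table.

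**Lemma 2.** *Every DCFL $L\subseteq\Sigma^*$ in a closed family $\mathcal F$ is defined by a trim first-order grammar whose return languages $C_A$ all belong to $\mathcal F$.*

The proof is in the Appendix.

Take the disjoint union of such grammars for $L_1,\dots,L_k$, and add nullary nonterminals $S_i$ with $[\![S_i]\!]=L_i$. Let $n$ be the number of nonterminals. Let $H\ge1$ bound the number of nonterminals on any path of a right-hand side. Put $C=\bigcup_AC_A\in\mathcal F$. Every word has at most $n$ prefixes in $C$.

Let $\mathrm{ret}(u,x)$ be the number of nonempty prefixes $y$ of $x$ such that $sy\in C$ for some nonempty suffix $s$ of $u$. It counts the moments in $x$ at which a computation started in $u$ returns. Put
$$r(x)=\max_z\mathrm{ret}(x,z).$$
Sorting the suffixes by their starting point gives
$$\mathrm{ret}(u,x)\le n|u|,\qquad r(x)\le r(ux)\le r(x)+n|u|,\tag{1}$$
$$\mathrm{ret}(ux,y)\le r(x)+\mathrm{ret}(u,xy)-\mathrm{ret}(u,x).\tag{2}$$

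The next lemma is the only place where the determinism of an auxiliary language is used. We state it abstractly because Section 5 needs it again. For $y\in\Sigma^+$, let $\dot y$ be $y$ with its first letter marked.

**Lemma 3.** *Let $E\subseteq\Sigma^*\times\Sigma^+$, and let $e(u,x)$ be the number of prefixes $y$ of $x$ with $(u,y)\in E$. Assume that $e(u,x)\le n|u|$ for all $u,x$, and that*
$$M_E=\{v\dot y\mid v\in\hat\Sigma^*,\ (h(v),y)\in E\}$$
*is a DCFL. Then there is $K$ with the following property. If $e(u,x_1x_2)>e(u,x_1)+K$, there are a nonempty prefix $y$ of $x_2$ and a word $u_0$ such that $e(u_0x_1y,z)\le K$ for all $z$.*

*Proof.* Take a DPDA for $M_E$, and let $d$ bound the growth of its stack on one letter. Choose $c_0$ so that every reachable mode is reached by a word of length at most $c_0$. Choose $c\ge c_0$ so that every reachable configuration of height at most $1+(c_0+1)d$ is reached by a word of length at most $c$. Put $K=nc$.

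Let $x=x_1x_2$, $w=u\dot x$ and $m=|u|$. Let $g(t)$ be the stack height reached by $w(0,t]$. If $g(s)\ge g(i)$ for all $s\in[i,t]$, then the run on $w(i,t]$ depends only on the mode at time $i$.

Call a time $p\ge m$ *low* if $g(p)\le g(s)$ for all $s\in[m,p]$. Let $p$ be the last low time. It exists because $m$ is low.

*We claim that $p>m+|x_1|$.* After time $p$ the height stays above $g(p)$. So replacing $w(0,p]$ by a word $v_0$ of length at most $c_0$ with the same mode does not change which later prefixes are accepted. In the new word, the last mark, if there is one, is preceded by at most $c_0$ letters. Hence at most $nc_0\le K$ prefixes longer than $v_0$ are accepted. On the other hand, $w$ has $e(u,x)-e(u,x_1)>K$ accepted prefixes longer than $m+|x_1|$. The claim follows.

Thus $h(w(m,p])=x_1y$ for a nonempty prefix $y$ of $x_2$.

Let $i\le m$ be the largest time with $g(i)\le g(p)$. It exists because $g(0)=1$. Then $g(s)\ge g(i)$ on $[i,p]$. Also $g(p)-g(i)\le d$: either $i=m$ and the two heights are equal, or $g(i+1)>g(p)$.

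Let $v_1$, of length at most $c_0$, reach the mode of time $i$. The word $v=v_1w(i,p]$ reaches a configuration of height at most $1+(c_0+1)d$. Some $v'$ of length at most $c$ reaches the same configuration. So $v\dot z\in M_E$ iff $v'\dot z\in M_E$, for every nonempty $z$. Therefore
$$e(h(v),z)=e(h(v'),z)\le nc$$
for all $z$. Since $h(v)$ ends with $x_1y$, we are done. ∎

Let $E$ consist of the pairs $(u,y)$ with $sy\in C$ for a nonempty suffix $s$ of $u$. Then $e=\mathrm{ret}$, and
$$M_E=\hat\Sigma^*\big(h^{-1}(C)\cap\hat\Sigma^+\Sigma'\Sigma^*\big)$$
belongs to $\mathcal F$, so it is a DCFL. By Lemma 3 and (1), there is $K\ge n$ such that
$$\mathrm{ret}(u,x_1x_2)>\mathrm{ret}(u,x_1)+K\ \Longrightarrow\ r(x_1y)\le K\text{ for a nonempty prefix }y\text{ of }x_2.\tag{3}$$

The phrases of our table will be the words of
$$P=\{x\in\Sigma^+\mid r(x)\le K\}.$$
By (1), $P$ contains the letters and is closed under nonempty suffixes.

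Call $(x,y)$ *critical* if $x\in P$, $y\ne\varepsilon$, and $xy'\notin P$ for all nonempty proper prefixes $y'$ of $y$. For a critical pair and every word $u$,
$$\mathrm{ret}(ux,y)\le2K+1.\tag{4}$$
To see this, write $y=y_0a$. By (3), $\mathrm{ret}(u,xy_0)-\mathrm{ret}(u,x)\le K$. So (2) gives $\mathrm{ret}(ux,y_0)\le2K$, and the last letter adds at most one.

We next translate bounds on returns into bounds on terms.

**Lemma 4.** *Let $u\ne\varepsilon$ and let $T=A(\xi)\cdot u$ be defined. If $y$ leads to a node of depth $d$ in $T$, then $\mathrm{ret}(u,y)\ge\lfloor d/H\rfloor$.*

*Proof.* Number each nonterminal node of $T$ by the position of the letter of $u$ whose rule created it. Copies keep their numbers, and variables get $0$. Along a path the numbers do not increase, and each occurs at most $H$ times. So they decrease at least $\lfloor d/H\rfloor$ times on the path in question.

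Consider a decrease from the number $i$, and let $y'$ be the prefix of $y$ that leads to the lower of the two nodes. Let $B(T_1,\dots,T_m)$ be the term just before the $i$-th letter is read, and let $s=u(i-1,|u|]$. Since a node numbered $i$ survives, $B(\xi)\cdot s$ is defined and $T=(B(\xi)\cdot s)[T_1,\dots,T_m]$. The lower node is the root of a substituted $T_j$. Hence $sy'\in C_B$. Different decreases give different nonempty prefixes $y'$. ∎

Let $\Theta(x)$ be the set of all defined terms $A(\xi)\cdot s$, where $s$ is a nonempty suffix of $x$. This set determines $r(x)$, because a prefix $y$ is counted in $\mathrm{ret}(x,z)$ iff $T\cdot y$ is a variable for some $T\in\Theta(x)$. The grammar is trim, so some word leads to each node of each term. By Lemma 4, the terms of $\Theta(x)$ have height less than $H(r(x)+1)$.

Put $\Delta=H(2K+2)$. For a term $U$, obtain $\mathrm{cut}(U)$ by replacing the subterms at depth $\Delta$, and the variables at smaller depth, by distinct variables numbered from left to right. Let $\Pi$ be the finite set of all $\mathrm{cut}(U)$ such that some term $A(\xi)\cdot u$ is a substitution instance of $U$. Define
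$$\tau(x)=(\pi\mapsto\pi\cdot x),\text{ a partial map on }\Pi,\qquad \kappa(x)=(\Theta(x),\tau(x)).$$
A defined term $\pi\cdot x$ is either a subterm of $\pi$, or arises from a term of $\Theta(x)$ by substituting subterms of $\pi$. Hence $\kappa(P)$ is finite.

**Lemma 5.** *For critical pairs $(x,y)$, the value $\kappa(xy)$ is determined by $\kappa(x)$ and $\kappa(y)$.*

*Proof.* Let $U$ be a term of $\Theta(x)$, or a defined term $\pi\cdot x$ with $\pi\in\Pi$. Then $U$ has an instance $A(\xi)\cdot s$, where $s$ is a nonempty suffix of some word $ux$. In particular $\mathrm{cut}(U)\in\Pi$.

By (4) and Lemma 4, no prefix of $y$ leads to depth $\Delta$ in $U$. So $U\cdot y$ is defined iff $\mathrm{cut}(U)\cdot y$ is, and it is obtained from the latter by substituting back the removed subterms. Thus $U$ and $\tau(y)$ determine $U\cdot y$.

It remains to note that $\tau(xy)(\pi)=(\pi\cdot x)\cdot y$, and that $\Theta(xy)$ consists of $\Theta(y)$ and the defined terms $T\cdot y$ with $T\in\Theta(x)$. ∎

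*Proof of Theorem 2.* Let $D=\kappa(P)$ and $\iota(a)=\kappa(a)$. Put
$$\kappa(x)\circ\kappa(y)=\kappa(xy)\quad\text{whenever }(x,y)\text{ is critical and }y,\ xy\in P.$$
No other product is defined. By Lemma 5 the operation is well defined. Since $\kappa(xy)$ determines $r(xy)$, a critical pair with $y\in P$ has $\kappa(x)\circ\kappa(y)$ defined *if and only if* $xy\in P$.

*The table is a precedence table.* We show by induction that the stack is the factorization $x_1\cdots x_m$ obtained by cutting off longest prefixes in $P$, with categories $\kappa(x_j)$.

On the next letter $a$, the parser compares $x_j$ with $x_{j+1}\cdots x_ma$, for decreasing $j$. Each such pair is critical, by the maximality of $x_j$. So the parser merges exactly when $x_j\cdots x_ma\in P$. As $P$ is suffix-closed, it continues down to the least such $j$, if there is one. This gives the required factorization. Hence the phrases are exactly the words of $P$.

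*Each $L_i$ is accepted.* Let $x_1,\dots,x_m$ be the final stack, and put $T_j=S_i\cdot x_1\cdots x_j$. Define
$$\pi_0=S_i,\qquad\pi_j=\mathrm{cut}(\pi_{j-1}\cdot x_j).$$
We claim that $T_j$ is an instance of $\pi_j$, and that no prefix of $x_{j+1}\cdots x_m$ leads to a variable of $\pi_j$.

This is clear for $j=0$. If it holds for $j-1$, then $\pi_{j-1}\cdot x_j$ is defined and has both properties. Cutting preserves them. Indeed, for $j<m$ the pair $(x_j,x_{j+1}\cdots x_m)$ is critical, so by (4) and Lemma 4 no prefix of the remaining input leads to depth $\Delta$ in $T_j$. For $j=m$ the remaining input is empty.

Therefore $\pi_m$ and $T_m$ have the same root. Each $\pi_j$ lies in $\Pi$ and is determined by $\pi_{j-1}$ and $\kappa(x_j)$. So membership in $L_i$ is a regular property of the final stack, and (a) applies. ∎

### 4.3 Logic and classification

Let $\mathrm{MSO}[P]$ be monadic second-order logic on words, with the order, the letter predicates, and a binary predicate stating that the factor between two positions belongs to $P$. The next theorem parallels the characterizations of VPLs and FLs [1,15].

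**Theorem 4.** *Let $\mathcal T$ be a precedence table with set of phrases $P$. Then $\mathcal L(\mathcal T)$ consists of the $\mathrm{MSO}[P]$-definable languages. It is the least fully closed family containing $P$.*

*Proof.* A fully closed family containing $P$ contains every definable language, by Büchi's usual translation. Variables become colours, and existential quantifiers become renamings. The new predicate is obtained from a coloured copy of $P$ by intersection and concatenation with regular languages. The family $\mathcal L(\mathcal T)$ is fully closed and contains $P$, so it remains to define runs in the logic.

By Lemma 1, "$i$ is a boundary after step $t$" is definable. The cells created during a run are the phrases $w(i,j]$ such that $i$ is a boundary after step $j-1$. If $j>i+1$, this cell arises by merging $w(i,c]$ with $w(c,j]$, where $c<j$ is maximal with $w(i,c]\in P$. Each gap $c$ is removed by at most one merge.

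So a run is encoded by labelling each position $t$ with the state pushed at step $t$, and with the state produced by the merge that removes gap $t$, if any. The transition and acceptance conditions on these labels are definable. ∎

**Theorem 5.** *Let $\mathcal F$ be a deterministic fully closed family. The families $\mathcal L(\mathcal T)$ contained in $\mathcal F$ are directed by inclusion, and their union contains every language of $\mathcal F$ over $\Sigma$. Conversely, every directed union of families $\mathcal L(\mathcal T)$ is deterministic and fully closed.*

*Proof.* We show that the table built in Section 4.2 satisfies $\mathcal L(\mathcal T)\subseteq\mathcal F$. By Theorem 4 it suffices to prove $P\in\mathcal F$.

Consider the words $xz$, with $x$ unmarked and $z$ entirely marked, such that $\mathrm{ret}(x,h(z))>K$. They form an $\mathrm{MSO}[C]$-definable language, which therefore lies in $\mathcal F$. Take its right quotient by $\Sigma'^*$ and keep the unmarked words. The result is $\Sigma^+\setminus P$.

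So any finitely many languages of $\mathcal F$ over $\Sigma$ lie in one family $\mathcal L(\mathcal T)\subseteq\mathcal F$. Applying this to the phrase sets of two tables, and using Theorem 4, gives directedness. The converse follows from Theorem 3. ∎

Definition 1 does not require any operation to be computable. Nevertheless, closure implies effective closure.

**Corollary 1.** *From DPDAs for finitely many languages over $\Sigma$ that lie in a common deterministic closed family, one can compute a common precedence table and phrase automata for them. Hence inclusion is decidable between any two languages built from them by the operations of Definition 1, and so is satisfiability of MSO with their factor predicates.*

*Proof.* Enumerate precedence tables, using the Remark, and deterministic automata over them. Test these against the given DPDAs; equivalence of DPDAs is decidable [19]. The search ends by Theorem 2. Then apply Theorem 3 and Büchi's translation. ∎

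## 5 Reversal and local parsing

FLs are also closed under reversal, with a mirrored matrix [9]. Accordingly, call a closed family *reversible* if its members and their reversals are all DCFLs.

**Theorem 6.** *A language $L\subseteq\Sigma^*$ belongs to a reversible closed family iff both $L$ and $L^R$ are phrase languages. These languages strictly include the FLs.*

*Proof.* The reversals of the members of a closed family form a closed family, so Theorem 2 gives one direction. Conversely, let $L\in\mathcal L(\mathcal T)$ and $L^R\in\mathcal L(\mathcal T')$. By Theorem 3, the members of $\mathcal L(\mathcal T)$ whose reversal lies in $\mathcal L(\mathcal T')$ form a reversible fully closed family. Strict inclusion follows from Examples 1 and 2. ∎

Parallel parsing of FLs rests on the fact that reductions can be performed locally and in any order [2]. We show that every reversible closed family has such a recognition procedure. Let $\triangleright$ and $\triangleleft$ be end markers.

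**Theorem 7.** *Let $L\subseteq\Sigma^*$ belong to a reversible closed family. There is a finite set of length-reducing rules of the forms*
$$x\to x',\qquad \triangleright x\to\triangleright x',\qquad x\triangleleft\to x'\triangleleft$$
*such that every application preserves membership and non-membership in $\triangleright L\triangleleft$, and only finitely many words $\triangleright w\triangleleft$ are irreducible.*

Thus the segments of a word can be reduced independently, and every maximal reduction sequence ends in a word from a fixed finite list.

*Proof.* Use the notation of Section 4.2 with $L=[\![S]\!]$, and put $\ell(x)=\max_u\mathrm{ret}(u,x)$. Then $\ell(x)\le|x|$ and $\ell(x)\le\ell(xz)\le\ell(x)+|z|$.

*Step 1: two symmetric properties.* For a large enough $K\ge n$,
$$\ell(x_1x_2)>\ell(x_1)+K\ \Longrightarrow\ r(x_1y)\le K\text{ for a nonempty prefix }y\text{ of }x_2,\tag{5}$$
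$$r(x_1x_2)>r(x_2)+K\ \Longrightarrow\ \ell(yx_2)\le K\text{ for a nonempty suffix }y\text{ of }x_1.\tag{6}$$
Property (5) follows from (3).

For (6), call a nonempty word $s$ *new for* $z$ if some nonempty prefix $y$ of $z$ satisfies $sy\in C$, and $s'y\notin C$ for all nonempty proper suffixes $s'$ of $s$. Let $f(u,z)$ count the suffixes of $u$ that are new for $z$. Each prefix counted in $\mathrm{ret}(u,z)$ witnesses exactly one new suffix, and each new suffix has at most $n$ witnesses. Hence $f(u,z)\le|z|$, $\ \mathrm{ret}(u,z)\le nf(u,z)$, and
$$\mathrm{ret}(x_1x_2,z)-\mathrm{ret}(x_2,z)\le n\big(f(x_1x_2,z)-f(x_2,z)\big).$$

Let $E=\{(z^R,s^R)\mid s\text{ is new for }z\}$, so that $e(z^R,u^R)=f(u,z)$. Then $M_E$ is the reversal of
$$(C^\circ\setminus\Sigma^+C^\circ)\,\hat\Sigma^*,\qquad\text{where }C^\circ=h^{-1}(C)\cap\Sigma^*\Sigma'\hat\Sigma^+ .$$
This language belongs to the family, so $M_E$ is a DCFL. Let $K_0$ be the constant given by Lemma 3, and take $K\ge nK_0$.

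Assume the premise of (6), and choose $z$ attaining $r(x_1x_2)$. Then $f(x_1x_2,z)>f(x_2,z)+K_0$. Lemma 3 gives a nonempty suffix $y$ of $x_1$ and a word $z_0$ with $f(u,yx_2z_0)\le K_0$ for all $u$. Therefore $\ell(yx_2)\le\ell(yx_2z_0)\le nK_0$.

*Step 2: shortening.* Fix a bound $B$ and consider nonempty words $x$.

- If $r(x)\le B$, then $S\cdot x$ has bounded height. So these words have finitely many quotients $x^{-1}L$.
- If $\ell(x)\le B$, then by Lemma 4 no prefix of $x$ leads to depth $H(B+1)$ in any term $S\cdot u$. Whether $ux\in L$ then depends only on the cut of $S\cdot u$ at that depth. So these words have finitely many quotients $Lx^{-1}$.
- If both bounds hold, $x$ maps the finitely many such cuts to terms of bounded height, and this map determines $S\cdot ux$ for all $u$. So these words lie in finitely many syntactic classes of $L$.

Hence there is $c(B)$ such that any word longer than $c(B)$ that satisfies the first bound, the second bound, or both, can be shortened. The shortening is valid at the left end, at the right end, or anywhere, respectively.

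Put $c=c(3K)$, $B'=nc+K$ and $c'=c(B')$. Take all membership-preserving, length-reducing rules of the three forms with $|x|\le4c'+2$.

*Step 3: long words are reducible.* Let $|w|\ge2c'+2$, and suppose that $\triangleright w\triangleleft$ is irreducible. Cut $w$ into at least two blocks, of lengths between $c'+1$ and $2c'+1$. By Step 2, the first block has $r>B'$, the last has $\ell>B'$, and every block has $r>B'$ or $\ell>B'$. So there are consecutive blocks $y,y'$ with $r(y)>B'$ and $\ell(y')>B'$.

Apply (6) to $y$, with $|x_2|=c$. It gives a suffix $s$ of $y$ with $|s|>c$ and $\ell(s)\le K$. Likewise (5) gives a prefix $t$ of $y'$ with $|t|>c$ and $r(t)\le K$. We find a factor of $st$ that is longer than $c$ and has $r,\ell\le3K$.

- If $\ell(st)>2K$, take the shortest prefix $t_1$ of $t$ with $\ell(st_1)>2K$. Then $\ell(st_1)=2K+1$. By (5), some prefix $t_2$ of $t_1$ has $r(st_2)\le K$. Take $st_2$.
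- If $r(st)>2K$, take the shortest suffix $s_1$ of $s$ with $r(s_1t)>2K$. Then $r(s_1t)\le2K+n$. By (6), some suffix $s_2$ of $s_1$ has $\ell(s_2t)\le K$. Take $s_2t$.
- Otherwise take $st$.

This factor has length at most $4c'+2$ and can be shortened, which is a contradiction. ∎

## 6 Conclusions and further research

Floyd languages are not the largest class of DCFLs with the closure properties of Definition 1, but their mechanism is essentially the only one available. The largest class is obtained by letting precedence depend on finitely many categories of reduced factors instead of single letters. Any further extension must give up determinism or one of these operations.

Three questions remain open.

- Duplication of letters is used in Theorem 2 only to form the marked language $M_E$. We do not know whether Boolean operations, concatenation and quotients alone give the same class.
- Corollary 1 finds a table by enumeration. Useful bounds on its size, or a direct construction from a grammar, would be needed for applications.
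- We have treated finite words only. The corresponding classification for $\omega$-languages is open.

## Appendix: proof of Lemma 2

Among all first-order grammars with a term $T_0$ such that $[\![T_0]\!]=L$, choose one whose multiset of arities is minimal. We use the well-founded multiset order, in which an element may be deleted or replaced by finitely many smaller ones. Call the terms $T_0\cdot u$ *reachable*.

**Step 1: the grammar is trim.** Delete, in all terms, every argument position $(A,j)$ with $C_{A,j}=\emptyset$. Then $\xi_j$ no longer occurs in the right-hand sides of $A$, since some word would lead to a surviving occurrence. The deletion commutes with reading a letter, so it preserves the language. By minimality, nothing was deleted.

It follows that subterms of reachable terms are reachable. By minimality again, every nonterminal occurs in a reachable term. So for each $A$, of arity $k$, the set
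$$\mathrm{Ctx}(A)=\{([\![T_1]\!],\dots,[\![T_k]\!])\mid A(T_1,\dots,T_k)\text{ is reachable}\}$$
is nonempty.

For a term $G$ over $\xi_1,\dots,\xi_k$, let $C_{G,j}=\{y\mid G\cdot y=\xi_j\}$. Let $\mathrm{Acc}_G$ be the set of $y$ such that $G\cdot y$ has an accepting root. For a tuple $\gamma$ of languages put
$$G(\gamma)=\mathrm{Acc}_G\cup\textstyle\bigcup_jC_{G,j}\,\gamma_j.\tag{7}$$
The unions are disjoint and the products are unambiguous. We have $[\![G[T_1,\dots,T_k]]\!]=G([\![T_1]\!],\dots,[\![T_k]\!])$. Also $(G\cdot y)(\gamma)=y^{-1}G(\gamma)$ whenever $G\cdot y$ is defined.

**Step 2: no argument is redundant.** *If $G=A(\xi)\cdot y$ is defined and $G\ne\xi_j$, then $G(\gamma)\ne\gamma_j$ for some $\gamma\in\mathrm{Ctx}(A)$.*

Suppose instead that $G(\gamma)=\gamma_j$ throughout $\mathrm{Ctx}(A)$. A superscript $-$ will denote omission of the $j$-th component of a tuple.

We define a term $Z$ over $\xi^-$. If $G$ is a variable, put $Z=G$. Otherwise put $Z=B_0(\xi^-)$, where $B_0$ is a new nonterminal of arity $k-1$. It is accepting iff the root of $G$ is, and its rules are
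$$Z\cdot a=(G\cdot a)[Z/\xi_j].$$
Put $\mathrm{Ctx}(B_0)=\{\gamma^-\mid\gamma\in\mathrm{Ctx}(A)\}$.

For $\gamma\in\mathrm{Ctx}(A)$, both $Z(\gamma^-)$ and $\gamma_j$ solve the equation
$$Y=G(\gamma_1,\dots,\gamma_{j-1},Y,\gamma_{j+1},\dots,\gamma_k).$$
Since $\varepsilon\notin C_{G,j}$, this equation has a unique solution. Hence $Z(\gamma^-)=\gamma_j$.

Call a term without variables *good* if, for each of its subterms $B(T_1,\dots,T_m)$, the languages of the arguments form a tuple in $\mathrm{Ctx}(B)$. Reachable terms are good. We need the following observation.

(†) Let $B$ be an old nonterminal and let $U=B(\xi)\cdot v$ be defined. If $\vec T$ is a tuple of good terms whose languages form a tuple in $\mathrm{Ctx}(B)$, then $U[\vec T]$ is good.

Indeed, choose a reachable term $B(\vec T')$ with the same argument languages. Then $U[\vec T']$ is reachable, hence good. At every node coming from $U$, the argument languages are the same in $U[\vec T]$ and in $U[\vec T']$.

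Now modify the grammar by substituting $Z$ for $\xi_j$ in the right-hand sides of $A$. We check that the modified successor of a good term $T$ under a letter $a$ is good, and that its language in the unmodified grammar is $a^{-1}[\![T]\!]$.

- If the root is an old nonterminal other than $A$, this follows from (†).
- If $T=A(\vec T)$, the modification replaces $T_j$ by $Z[\vec T^-]$. This term is good and has the same language as $T_j$, so (†) applies.
- If the root is $B_0$, insert $T$ itself at position $j$ among its arguments. This gives a tuple of good terms with languages in $\mathrm{Ctx}(A)$. Apply (†) to $U=G\cdot a$.

By induction on the length of words, every good term has the same language before and after the modification. This holds in particular for $T_0$.

But now $\xi_j$ does not occur in the right-hand sides of $A$, so the $j$-th argument of $A$ can be deleted everywhere. One arity $k$ has been replaced by at most two arities $k-1$. This contradicts minimality.

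**Step 3: finitely many contexts suffice.** Identify languages with their characteristic series in $\mathbb Q\langle\!\langle\Sigma\rangle\!\rangle$. This ring of noncommutative formal power series embeds in a division ring $\mathbb D$ (see [7]). By (7), the equation $G(\gamma)=\gamma_j$ says that the row
$$(\mathrm{Acc}_G,\ C_{G,1},\ \dots,\ C_{G,j}-1,\ \dots,\ C_{G,k})$$
annihilates the column $(1,\gamma_1,\dots,\gamma_k)$.

As $\gamma$ ranges over $\mathrm{Ctx}(A)$, these columns span a right subspace of $\mathbb D^{k+1}$. Choose a finite nonempty set $\Gamma\subseteq\mathrm{Ctx}(A)$ whose columns span it. An equation $G(\gamma)=\gamma_j$ that holds on $\Gamma$ then holds on all of $\mathrm{Ctx}(A)$. With Step 2 we obtain:

(‡) If $G=A(\xi)\cdot y$ is defined and $G(\gamma)=\gamma_j$ for all $\gamma\in\Gamma$, then $G=\xi_j$.

**Step 4: $C_A$ belongs to $\mathcal F$.** For $\gamma\in\Gamma$, the languages $A(\gamma)$ and $\gamma_j$ are languages of reachable terms. They are therefore quotients of $L$ by single words, and belong to $\mathcal F$.

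For $X,Y\in\mathcal F$, the set $\{y\mid y^{-1}X=Y\}$ is the complement of
$$X\,(\overline Y)^{-1}\ \cup\ \overline X\,Y^{-1},$$
where the bar denotes complement. So it belongs to $\mathcal F$. Hence $\mathcal F$ contains
$$N=\bigcup_{j=1}^k\ \bigcap_{\gamma\in\Gamma}\{y\mid y^{-1}A(\gamma)=\gamma_j\}.$$

Clearly $C_A\subseteq N$. If $y\in N$ has no proper prefix in $C_A$, then $A(\xi)\cdot y$ is defined, and (‡) gives $y\in C_A$. So every word of $N$ has a prefix in $C_A$. Since $C_A$ is prefix-free, it follows that
$$C_A=N\setminus N\Sigma^+\in\mathcal F.\qquad∎$$
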